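\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{eucal}
\newtheorem{sub}{}[section]
\newtheorem{subsub}{}[sub]
\def\Ssect#1#2{\pagebreak[3]\begin{sub}\label{#2}{\sc\small #1}\rm\medskip}
\def\sepsub{\vskip 0.6cm}
\def\spec{\mathop{\rm spec}\nolimits}
\def\spf{\mathop{\rm spf}\nolimits}
\def\Res{\mathop{\rm Res}\nolimits}
\def\lra{\longrightarrow}
\def\ot{\otimes}
\def\hot{\mathbin{\widehat\otimes}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\kc}{{\mathcal C}}
\newcommand{\kd}{{\mathcal D}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\gm}{{\mathfrak m}}

\begin{document}
\def\contentsname{Summary}

\title[Existence of maximal reducible deformations]{Existence of maximal
reducible deformations of primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

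\begin{abstract}
Let $Y$ be a {\em primitive multiple curve} of multiplicity $n$, supported on a
smooth curve $C$ of genus $g$, and let $L=\ki_C/\ki_C^2$. A {\em maximal
reducible deformation} of $Y$ is a deformation to nodal curves with $n$ smooth
components.

We prove, in every multiplicity, Dr\'ezet's conjecture that local reducible
deformations extend to global ones. In particular a double curve has a maximal
reducible deformation if and only if $h^0(L^*)>0$. For arbitrary $n$ we show
that such a deformation always exists if $\deg(L^*)\geq g$, and that this bound
is optimal. In lower degrees it is necessary that the Hilbert scheme of $Y$ have
length at least $n$ at $C$. We prove that this condition is sufficient in degree
$g-1$, and we find all the pairs $(h^0(L^*),n)$ for which it is always
sufficient. The remaining cases contain the smoothability problem for arbitrary
finite local schemes.
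\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth irreducible projective curve over $\C$ and let $n\geq 2$. A
{\em primitive multiple curve} of {\em multiplicity} $n$ on $C$ is a projective
scheme $Y$ with $Y_{red}=C$ which is locally the $n$-th multiple of a smooth
divisor on a smooth surface. The conormal sheaf $L=\ki_C/\ki_C^2$ is invertible
on $C$; it is the line bundle {\em associated} to $Y$. These curves go back to
C.~B\u anic\u a and O.~Forster \cite{ba_fo}. Their classification is due to
D.~Bayer and D.~Eisenbud \cite{ba_ei} for $n=2$, and to J.-M.~Dr\'ezet
\cite{dr1} in general. Throughout the paper $g$ is the genus of $C$, and
\[N=L^*\ ,\qquad d=\deg(N)\ ,\qquad e=h^0(N)\ ,\qquad h=h^1(N)=e+g-1-d\ .\]

\sepsub

\Ssect{Deformations to curves with $n$ components}{known}

A {\em maximal reducible deformation} of $Y$ is a one-parameter deformation
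whose general fiber is a nodal curve with $n$ smooth components (see \ref{mrd}).
Dr\'ezet introduced them in \cite{dr7} and raised the problem of deciding when
they exist. It is necessary that $e>0$. He proved the following.
\begin{enumerate}
\item[--] If $d=0$, such a deformation exists if and only if $\ki_C$ is
generated by one global section \cite{dr7}.
\item[--] If $n=2$, it exists as soon as $|N|$ contains a {\em reduced} divisor
(\cite{dr8}, 3.2). The same hypothesis is made in his later work \cite{dr9} on
deformations of sheaves.
\item[--] If $n=2$ and $e>0$, there is an infinitesimal version of it, called a
{\em local reducible deformation} (\cite{dr8}, 3.2).
\end{enumerate}
He conjectured in \cite{dr8}, 1.1, that every local reducible deformation comes
from a global one. A local-to-global statement for $n>2$ is given without proof
at the end of \cite{dr8}. We know of no earlier general existence theorem for
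$n>2$ and $d>0$.
\end{sub}

\sepsub

\Ssect{Existence theorems}{results}

We prove the conjecture in every multiplicity (theorem \ref{thA}). Hence {\em a
primitive double curve has a maximal reducible deformation if and only if
$h^0(L^*)>0$}.

For arbitrary $n$ we use the Hilbert scheme $H(Y)$ of the subschemes of $Y$
which have the Hilbert polynomial of $C$. Its only point is $C$. Let $\mu(Y)$ be
its length. The main result is theorem \ref{thB}:
\begin{enumerate}
\item[--] {\em If $d\geq g$, every primitive multiple curve, of any
multiplicity, has a maximal reducible deformation.}
\item[--] {\em If $d=g-1$, or $e\leq 1$, or $n\leq 3$, or $e=2$ and $n\leq 5$,
then $Y$ has a maximal reducible deformation if and only if $\mu(Y)\geq n$.}
\end{enumerate}
The same criterion holds for $e=2$ and all $n$ when $C$ is general. This solves
the problem in every multiplicity for all curves of genus $g\leq 3$, and for the
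general curve of genus $g\leq 11$.
\end{sub}

\sepsub

\Ssect{Optimality}{optim}

For every pair $(C,L)$ with $d<g$ and every $n>2^e$, some $Y$ has no maximal
reducible deformation. For $d=g-1$ the bound $2^e$ is exact (proposition
\ref{two_e}).

The criterion $\mu(Y)\geq n$ fails for every pair $(e,n)$ outside the above
list. It also fails, for large $n$, for every pair $(C,L)$ with $d\leq g-2$ and
$e\geq 3$ (theorem \ref{thC}).

In the cases which remain we have a necessary and sufficient condition
(corollary \ref{crit}), but it is not a numerical one. Theorem \ref{thD} shows
where the difficulty lies: every local scheme $Z$ of length $n$ is equal to
$H(Y)$ for a curve $Y$ of multiplicity $n$ which has a maximal reducible
deformation exactly when $Z$ is smoothable.
\end{sub}

\sepsub

\Ssect{Methods}{methods}

We embed $Y$ in a formal surface, and we deform this surface in such a way that
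$C$ acquires $n$ distinct liftings. The surface is built by gluing, as the
multiple curves are in \cite{dr1}; formal surfaces obtained from towers of
embedded multiple curves are studied in \cite{abl}. The equations of the Hilbert
scheme in \ref{hilb} are the classical ones of Kuranishi theory (cf.
\cite{fr_mo}, section 1). The algebra of proposition \ref{nec} plays the role of
the $n$-stars used in \cite{dr7} for $d=0$. The counterexamples come from a
count of parameters, in the manner of A.~Iarrobino \cite{ia}.

Chapter \ref{locglob} contains the proof of the conjecture, chapter \ref{exist}
the existence theorems, and chapter \ref{nonexist} the counterexamples.
\end{sub}

\sepsub

{\bf Notations: } The letter $R$ denotes a complete noetherian local
$\C$-algebra with residue field $\C$, and $\gm$ or $\gm_R$ its maximal ideal.
Tensor products $\hot$ are completed with respect to $\gm$. We put $V=H^0(N)$
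and $\Omega=H^0(\omega_C\ot L)$, so that $\Omega$ is dual to $H^1(N)$.

\section{Preliminaries}

\Ssect{Maximal reducible deformations and finite schemes}{prel}

\begin{subsub}\label{mrd}\rm (cf. \cite{dr7}, \cite{dr8}). Let $S$ be a smooth
curve, $P\in S$, and $t$ a local parameter at $P$. A flat projective morphism
$\pi:\kc\to S$ with $\pi^{-1}(P)=Y$ is a {\em maximal reducible deformation} of
$Y$ if
\begin{enumerate}
\item[--] $\kc$ is reduced and has $n$ irreducible components
$\kc_1,\ldots,\kc_n$;
\item[--] each $\kc_i\to S$ is a smooth family of irreducible curves, with fiber
$C$ at $P$;
\item[--] over any other point of $S$, the fibers of the $\kc_i$ meet pairwise
transversally, and no point lies on three of them.
\end{enumerate}
Two components of a general fiber then have exactly $d$ common points
\cite{dr7}.
\end{subsub}

\begin{subsub}\label{smoothable}\rm A local scheme $\spec(B)$ of length $n$ is
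{\em smoothable} if $B\simeq A/tA$ for a finite free $\C[[t]]$-algebra $A$ such
that $A[1/t]\simeq\C((t))^n$. This is the usual notion, since a finite \'etale
$\C((t))$-algebra splits after extracting a root of $t$. Schemes of embedding
dimension at most 2 are smoothable \cite{fo}, and so are those defined by
monomial ideals (cf. \cite{cevv}, section 4).
\end{subsub}
\end{sub}

\sepsub

\Ssect{Construction of formal surfaces}{formal}

(cf. \cite{dr1}).

\begin{subsub}\label{graphs} Graphs -- \rm For an affine open subset $U\subset
C$, let
\[W_{U,R} \ = \ \spf\big((\ko_C(U)\hot R)[[y]]\big) \ .\]
The {\em graph} of $a\in\ko_C(U)\hot\gm$ is the formal subscheme $\Gamma(a)$
defined by $y-a$. The graphs are exactly the closed formal subschemes which are
flat over $R$ with closed fiber $U$. Indeed, by flatness, the projection of such
a subscheme to $\spf(\ko_C(U)\hot R)$ is an isomorphism.

Automorphisms of $W_{U,R}$ are always understood to be over $R$ and to induce
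the identity on $U$. An automorphism $\varphi$ sends $\Gamma(a)$ to another
graph, which we denote by $\Gamma(\varphi\cdot a)$. This action is compatible
with changes of $R$.

Suppose that $x\in\ko_C(U)$ is such that $dx$ generates $\omega_C$ on $U$, and
write $f'=\partial f/\partial x$. Then the automorphisms are the maps
\[\varphi:(x,y)\longmapsto\big(x+u(x,y),\ y+v(x,y)\big)\]
with $u,v$ in the ideal $(y,\gm)$ and $1+\partial v/\partial y$ invertible. Here
$f\in\ko_C(U)$ is pulled back to $f(x+u)=\sum_j f^{(j)}u^j/j!$. The element
$b=\varphi\cdot a$ is determined by
\begin{equation}\label{eq1}
b\big(x+u(x,a)\big) \ = \ a+v(x,a) \ .
\end{equation}
Let $\nu\in\ko_C(U)$ be the reduction of $1+\partial v/\partial y$ modulo
$(y,\gm)$, and let $J\subset\gm$ be an ideal. Expanding \eqref{eq1} gives
\begin{align}
\varphi\cdot(a+c) &\equiv \varphi\cdot a+\nu c \pmod{\gm J}
&&\text{if } c\equiv 0 \pmod J,\label{eq2}\\
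\varphi\cdot a &\equiv a+v(x,a)-u(x,a)a' \pmod{J^2}
&&\text{if } u\equiv v\equiv 0 \pmod J.\label{eq3}
\end{align}
\end{subsub}

\begin{subsub}\label{star} Adapted covers -- \rm An {\em adapted cover} of $C$
consists of
\begin{enumerate}
\item[--] the complement $U_0$ of a nonempty finite set
$\{z_\alpha\}_{\alpha\in\Lambda}$, with a function $x$ such that $dx$ generates
$\omega_C$ on $U_0$;
\item[--] for each $\alpha\in\Lambda$, an affine neighborhood $U_\alpha$ of
$z_\alpha$ containing no other $z_\beta$.
\end{enumerate}
Every open cover has an adapted refinement. Let $U_\alpha^*=U_\alpha\cap
U_0=U_\alpha\backslash\{z_\alpha\}$. We have $U_\alpha\cap U_\beta\subset U_0$
for $\alpha\neq\beta$. Consequently {\em any} family of automorphisms
$\varphi_\alpha$ of $W_{U_\alpha^*,R}$, $\alpha\in\Lambda$, is a gluing datum:
we identify the chart $W_{U_\alpha,R}$ with $W_{U_0,R}$ over $U_\alpha^*$ by
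$\varphi_\alpha$, and with $W_{U_\beta,R}$ over $U_\alpha\cap U_\beta$ by
$\varphi_\beta^{-1}\varphi_\alpha$. We call the resulting formal scheme a {\em
formal surface over $R$}.

In a formal surface $X$ over $\C$ the equations $y^n=0$ define a primitive
multiple curve $nC$. Every $Y$ arises in this way. Indeed, if $U$ is affine and
$L$ is trivial on $U$, then $\ko_Y(U)\simeq\ko_C(U)[y]/(y^n)$ because $U$ is
smooth. On an adapted cover by such open sets we lift the transition maps of $Y$
by lifting their functions $u,v$ arbitrarily.
\end{subsub}
\end{sub}

\sepsub

\Ssect{The Hilbert scheme of the reduced curve}{hilb}

\begin{subsub}\label{lift} Liftings -- \rm Let $\kx$ be the formal surface over
$R$ defined by $(\varphi_\alpha)$, let $X$ be its closed fiber, and $Y=nC\subset
X$. The bundle $N$ is trivialized on each chart by $\partial/\partial y$. Its
cohomology is that of the \v Cech complex
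\[\delta:K^0=\ko_C(U_0)\oplus\bigoplus_{\alpha\in\Lambda}\ko_C(U_\alpha)\lra
K^1=\bigoplus_{\alpha\in\Lambda}\ko_C(U_\alpha^*) \ ,\qquad
(\delta a)_\alpha=\nu_\alpha a_\alpha-a_0 \ .\]
We write $[c]\in H^1(N)$ for the class of $c\in K^1$. For $a\in K^0\hot\gm$ let
\[\Phi(a) \ = \ (\varphi_\alpha\cdot a_\alpha-a_0)_{\alpha\in\Lambda} \ \in \
K^1\hot\gm \ .\]
A {\em lifting} of $C$ to $\kx$ is a closed formal subscheme, flat over $R$,
with closed fiber $C$. By \ref{graphs} the liftings are the solutions of
$\Phi(a)=0$. By \eqref{eq2},
\begin{equation}\label{eq4}
\Phi(a+c)\equiv\Phi(a)+\delta c \pmod{\gm J}\qquad\text{if }c\equiv 0\pmod J .
\end{equation}
\end{subsub}

\begin{subsub}\label{kur} Equations -- \rm Suppose now that the $\varphi_\alpha$
are defined over $\C$, so that $\Phi(0)=0$. Choose decompositions $K^0=V\oplus
K'$ and $K^1=\delta(K^0)\oplus K''$, and identify $K''$ with $H^1(N)$. Since
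$\delta:K'\to K^1/K''$ is bijective, \eqref{eq4} and induction on the powers of
$\gm$ show the following: for every $R$ and every $\sigma\in V\ot\gm$ there is a
unique $c\in K'\hot\gm$ such that $\Phi(\sigma+c)\in K''\ot\gm$.

We apply this to $R=\C[[s]]=\C[[s_1,\ldots,s_e]]$ and $\sigma=\sum s_i\sigma_i$,
where $(\sigma_i)$ is a basis of $V$, and we put
\[{\bf a}(s)=\sigma+c \ ,\qquad \kappa(s)=\Phi({\bf a}(s)) \ .\]
Then ${\bf a}(s)\equiv\sigma\pmod{\gm^2}$ and $\kappa\in H^1(N)\ot\gm^2$. Let
$(\kappa)$ be the ideal generated by the $h$ components of $\kappa$. By the
uniqueness of $c$, the functor of liftings of $C$ to the surfaces $X\hot R$ is
represented by
\[H(X) \ = \ \spf\big(\C[[s]]/(\kappa)\big) \ .\]

A subscheme of $Y$ with the Hilbert polynomial of $C$ contains $C$, hence equals
$C$. So $H(Y)$ is a finite local scheme, and it is a closed subscheme of $H(X)$.
If $\gm_R^n=0$, every graph over $R$ is contained in the subscheme $y^n=0$.
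Therefore {\em $H(Y)$ and $H(X)$ have the same closed subschemes of length at
most $n$}. In particular the tangent space of $H(Y)$ is $V$, and
\begin{equation}\label{eq5}
\mu(Y)\geq n\quad\Longleftrightarrow\quad\dim_\C\C[[s]]/(\kappa)\geq n \ .
\end{equation}
\end{subsub}

In the formulas which follow, an element of $V$ or of $S^kV$ is also viewed as a
function on $U_0$, by means of the trivialization of $N$.

\begin{subsub}\label{change}{\bf Lemma: } Let $k\geq 2$ and $v\in K^1$. If each
$\varphi_\alpha$ is followed by $(x,y)\mapsto(x,y+v_\alpha y^k)$, then $\delta$
does not change, and $\kappa$ becomes $\kappa+[v\sigma^k]$ modulo $\gm^{k+1}$.
\end{subsub}

\begin{proof} We have $\varphi_\alpha\cdot{\bf a}_\alpha\equiv\sigma$ modulo
$\gm^2$. So by \eqref{eq1}, $\Phi({\bf a})$ increases by $v\sigma^k$ modulo
$\gm^{k+1}$. By \eqref{eq4}, the component of this term in $\delta(K^0)$ is
removed by adding to $\bf a$ an element of $K'\ot\gm^k$.
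\end{proof}
\end{sub}

\sepsub

\Ssect{Multiplication and Gaussian maps}{gauss}

For $k\geq 0$ and $\tau=\sum f_j\ot\omega_j\in S^kV\ot\Omega$, let
\[\beta_k(\tau)=\sum f_j\omega_j \ ,\qquad
\gamma_k(\tau)=\Big(\sum f_j\omega_j,\ \sum f'_j\omega_j\Big) \ .\]
Thus $\beta_k$ is the multiplication map to $H^0(\omega_C\ot N^{k-1})$, and
$\beta_1$ is the Petri map. On $\ker(\beta_k)$ the second component of
$\gamma_k$ is a Gaussian map in the sense of J.~Wahl \cite{wa}. The kernel of
$\gamma_k$ does not depend on the trivializations.

\begin{subsub}\label{dual}{\bf Lemma: } Let $E\subset S^kV$ be a subspace with
basis $f_1,\ldots,f_r$. The image of
\[K^1\oplus K^1\lra H^1(N)^r=(E\ot\Omega)^* \ ,\qquad
(u,v)\longmapsto\big([vf_j-uf'_j]\big)_{1\leq j\leq r}\]
is the annihilator of $\ker(\gamma_k)\cap(E\ot\Omega)$. The image of $0\oplus
K^1$ is the annihilator of $\ker(\beta_k)\cap(E\ot\Omega)$.
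\end{subsub}

\begin{proof} Serre duality pairs the image of $(u,v)$ with $\sum
f_j\ot\omega_j$ to give
\[\sum_{\alpha\in\Lambda}\Res_{z_\alpha}\Big(v_\alpha\sum_jf_j\omega_j-
u_\alpha\sum_jf'_j\omega_j\Big) \ .\]
The ring $\ko_C(U_\alpha^*)$ contains functions of every order at $z_\alpha$.
Hence this expression vanishes for $u=0$ and all $v$ if and only if $\sum
f_j\omega_j=0$, and for $v=0$ and all $u$ if and only if $\sum f'_j\omega_j=0$.
\end{proof}

\begin{subsub}\label{pencil}{\bf Lemma: 1 -- } Let $V'\subset V$ and $E\subset
S^kV'$ be subspaces, both of dimension at most $2$. Then $\gamma_k$ is injective
on $E\ot\Omega$.

{\bf 2 -- } Suppose that $e=2$, and let $M\subset N$ be the subsheaf generated
by $V$. Then for $k\geq 2$ we have \
$\ker(\gamma_k)\simeq S^{k-2}V\ot H^0(\omega_C\ot L\ot M^{-2})$.
\end{subsub}

\begin{proof} The map $S^kV'\to H^0(N^k)$ is injective, because a binary form is
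a product of linear forms. So 1- is clear if $\dim(E)\leq 1$. If $(f_1,f_2)$ is
a basis of $E$, then $f_1f'_2-f_2f'_1\neq 0$, and 1- follows.

For 2-, let $F=\C(C)$, and consider the morphism of $F$-algebras $S^\bullet V\ot
F\to F[\eta]/(\eta^2)$ sending $f\in S^\bullet V$ to $f+f'\eta$. The kernel of
$V\ot\ko_C\to N$ is a subbundle isomorphic to $M^{-1}$. It is generated
generically by $\epsilon=\sigma_2\ot 1-\sigma_1\ot\xi$, where
$\xi=\sigma_2/\sigma_1$. The image of $\epsilon$ is $\sigma_1\xi'\eta\neq 0$,
and that of $\sigma_1\ot 1$ is a unit. So the kernel of our morphism in degree
$k$ consists of the multiples of $\epsilon^2$. It is the generic fiber of the
subbundle $S^{k-2}V\ot M^{-2}$ of $S^kV\ot\ko_C$. It remains to tensor with
$\omega_C\ot L$ and take global sections.
\end{proof}
\end{sub}

\section{Local and global reducible deformations}\label{locglob}

In this chapter we write $W_U$ for $W_{U,\C[[t]]}$.

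\sepsub

\Ssect{Localization}{localiz}

Let $a_1,\ldots,a_n\in t\,\ko_C(U)[[t]]$ be distinct. For $i\neq j$ let $p_{ij}$
be the order in $t$ of $a_i-a_j$, and let $q_i=\sum_{j\neq i}p_{ij}$. We choose
integers $m_i>q_i$ and consider the ideals of $\ko_C(U)[[t,y]]$
\begin{equation}\label{eq6}
I_i=(y-a_i,\ t^{m_i}) \ ,\qquad I=I_1\cap\cdots\cap I_n \ .
\end{equation}
We will use the Lagrange polynomials
\[\ell_i \ = \ \prod_{j\neq i}\frac{y-a_j}{a_i-a_j} \ \in \
t^{-q_i}\,\C(C)[[t]][y] \ .\]
The next lemma is a form of proposition 4.2.1 of \cite{dr8}.

\begin{subsub}\label{fiber}{\bf Lemma: } We have \ $I+(t)=(y^n,t)$.
\end{subsub}

\begin{proof} The polynomial $F=\prod(y-a_i)$ is in $I$, and $F\equiv y^n\pmod
t$. Let $G\in I$, and let $G_0$ be the remainder of its Weierstrass division by
$F$. Then $t^{m_i}$ divides $G_0(a_i)$, so $G_0=\sum G_0(a_i)\ell_i$ is
divisible by $t$.
\end{proof}

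\begin{subsub}\label{defloc}{\bf Definition: }\rm A {\em local reducible
deformation} of $Y$ is a $\C[[t]]$-scheme $\kd$ with $\kd_{red}=C$, together
with closed subschemes $\kd_1,\ldots,\kd_n$ and an identification of the fiber
$t=0$ with $Y$, which has the following local form. Each point of $C$ has an
affine neighborhood $U$ such that $\kd_{|U}$ has a closed embedding in $W_U$,
over $\C[[t]]$ and inducing the identity on $U$, for which the ideals of $\kd_i$
and $\kd$ are of the form \eqref{eq6}. The integers $p_{ij}$ and $m_i>q_i$ are
the same for all $U$.

The matrix $(p_{ij})$ is the {\em spectrum} of \cite{dr8}, 4.1.2, and the
truncations considered in \cite{dr8}, 4.2, are those with $m_i=q_i+1$. Take for
example $n=2$, $a_1=0$, $a_2=\rho t$ with $\rho\in\ko_C(U)$, and $m_1=m_2=2$.
Then $\ko_\kd(U)$ is the algebra of pairs $(f+f_1t,f+f_2t)$ with $t^2=0$ and
$f_2-f_1\in(\rho)$. So the local reducible deformations of double curves defined
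in \cite{dr8}, 3.2.3, are a special case.
\end{subsub}

\begin{subsub}\label{induced} The induced local deformation -- \rm Let $\kc$ be
a maximal reducible deformation of $Y$, and $\widehat\kc$ its completion along
$Y$. Suppose that $\ko_Y(U)=\ko_C(U)[y]/(y^n)$. By lifting $y$ and the smooth
subalgebra $\ko_C(U)$ we embed $\widehat\kc_{|U}$ in $W_U$. By \ref{graphs} the
components become distinct graphs $\Gamma(a_i)$. The integer $p_{ij}$ does not
depend on $U$: it is the largest $p$ such that $\kc_i$ and $\kc_j$ agree modulo
$t^p$ at the generic point of $C$. Given $m_i>q_i$, let $\kd_i\subset\kc_i$ be
defined by $t^{m_i}$, and let $\kd$ be the scheme-theoretic union of the
$\kd_i$. By lemma \ref{fiber} it is a local reducible deformation of $Y$. We say
that it is {\em induced} by $\kc$.
\end{subsub}
\end{sub}

\sepsub

\Ssect{Extension of local reducible deformations}{extension}

\begin{subsub}\label{transv}{\bf Lemma: } Let $a_1,\ldots,a_n\in\C[[w,t]]$ be
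distinct, and let $m$ be greater than the orders in $t$ of their differences.
There exist $\lambda_1,\ldots,\lambda_n\in\C$ such that, if
$b_i=a_i+\lambda_it^m$, then $\prod_{i<j}(b_i-b_j)$ has no multiple irreducible
factor other than $t$.
\end{subsub}

\begin{proof} Suppose that $\lambda_1,\ldots,\lambda_{k-1}$ have been chosen so
that $\Delta=\prod_{i<j<k}(b_i-b_j)$ has this property. For $i<k$ we can write
$b_k-b_i=t^p(f+\lambda_kt^{m-p})$, where $p<m$, and $f$ is independent of
$\lambda_k$ and not divisible by $t$. If $f$ is a unit, so is the second factor.
Otherwise $\partial f/\partial w\neq 0$. The series $f+\lambda t^{m-p}$,
$\lambda\in\C$, are pairwise coprime. So all but finitely many of them are prime
to $\Delta$ and to $\partial f/\partial w$, and the latter condition makes them
squarefree. We choose $\lambda_k$ so that this holds for every $i<k$. Finally,
for $i<j<k$, a common irreducible factor of $b_k-b_i$ and $b_k-b_j$ divides
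$\Delta$, so it can only be $t$.
\end{proof}

\begin{subsub}\label{thA}{\bf Theorem: } Every local reducible deformation of a
primitive multiple curve $Y$ is induced by a maximal reducible deformation of
$Y$.
\end{subsub}

\begin{proof} Let $\kd$ be a local reducible deformation. Choose an adapted
cover on whose charts $\kd$ has the form \eqref{eq6}, with series $a_{i,0}$ on
$U_0$ and $a_{i,\alpha}$ on $U_\alpha$. We take $U_0$ so small that all the
$t^{-p_{ij}}(a_{i,0}-a_{j,0})$ are invertible on $U_0$. The ideals \eqref{eq6}
do not change if we add to the $a_{i,\alpha}$ multiples of $t^m$, with
$m=\max(m_i)$. So by lemma \ref{transv} we may assume that
\begin{enumerate}
\item[$(*)$] for every $\alpha\in\Lambda$, the product
$\prod_{i<j}(a_{i,\alpha}-a_{j,\alpha})$ has no multiple factor other than $t$
in $\widehat\ko_{C,z_\alpha}[[t]]$.
\end{enumerate}

{\em Step 1: gluing.} Let $\alpha\in\Lambda$. The two embeddings of
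$\kd_{|U_\alpha^*}$ in $W_{U_\alpha^*}$ differ by an isomorphism between their
images. By lifting the pull-backs of $x$ and $y$ we extend it to an endomorphism
$\varphi_\alpha$ of $W_{U_\alpha^*}$, going from the chart $\alpha$ to the chart
$0$. By lemma \ref{fiber} it is invertible modulo $(y^2,t)$, so it is an
automorphism. As it respects $\kd_i$, the series $b_i=\varphi_\alpha\cdot
a_{i,\alpha}$ is congruent to $a_{i,0}$ modulo $t^{m_i}$.

Let $\ell_i$ be the Lagrange polynomials of the $a_{i,0}$, and let
\[v \ = \ \sum_{i=1}^n(b_i-a_{i,0})\,\ell_i \ .\]
By the choice of $U_0$, and because $m_i>q_i$, we have $v\in
t\,\ko_C(U_\alpha^*)[[t]][y]$. Hence $\psi:(x,y)\mapsto(x,y+v)$ is an
automorphism. The value of $v$ at $y=a_{i,0}$ is $b_i-a_{i,0}$. It follows that
$\psi\cdot a_{i,0}=b_i$. It follows also that $v$ is in the ideal of $\kd$, so
$\psi$ is the identity on $\kd$. After replacing $\varphi_\alpha$ with
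$\psi^{-1}\varphi_\alpha$ we have therefore
\[\varphi_\alpha\cdot a_{i,\alpha}=a_{i,0}\qquad(1\leq i\leq n),\]
and $\varphi_\alpha$ still extends the transition map of $\kd$.

The $\varphi_\alpha$ define a formal surface $\kx$ over $\C[[t]]$ containing
$\kd$, and the graphs glue to $n$ distinct liftings $\widehat\kc_i$ of $C$. Let
$\widehat\kc$ be their sum as divisors. On a chart $U$ its equation is
$\prod(y-a_i)$, so its ring is free of rank $n$ over $\ko_C(U)[[t]]$. Thus
$\widehat\kc$ is a flat formal deformation of $Y$. It contains $\kd$, and
$\kd_i\subset\widehat\kc_i$ is defined by $t^{m_i}$.

{\em Step 2: the generic fiber.} Since $H^2(\ko_Y)=0$, an ample line bundle on
$Y$ extends to $\widehat\kc$. By Grothendieck's existence theorem (\cite{ega},
5.4.5 and 5.1.8), $\widehat\kc$ and the $\widehat\kc_i$ are the completions of a
flat projective $\C[[t]]$-scheme $\kc'$ and of closed subschemes $\kc'_i$. The
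$\kc'_i$ are smooth over $\C[[t]]$, with geometrically connected fibers.

At a closed point $z\in C$ with local parameter $w$ we have
\[\widehat\ko_{\kc',z}=\C[[w,t,y]]\Big/\Big(\prod_i(y-a_i)\Big) \ ,\qquad
\widehat\ko_{\kc'_i\cap\kc'_j,z}=\C[[w,t]]/(a_i-a_j) \ .\]
Here we use the chart $U_0$ if $z\in U_0$, and the chart $U_\alpha$ if
$z=z_\alpha$. Every point of $\kc'$ specializes to such a point $z$, and
completion is faithfully flat. The first formula then shows that $\kc'$ is
reduced and is the union of the $\kc'_i$. The second one, with $(*)$ and the
choice of $U_0$, shows that the generic fibers of the schemes
$\kc'_i\cap\kc'_j$, $i<j$, are finite, reduced and pairwise disjoint. So the
geometric generic fiber of $\kc'$ is the reduced union of $n$ smooth curves,
which meet transversally and without triple points.

{\em Step 3: approximation.} Embed $\kc'$ in a projective space over $\C[[t]]$.
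Then $(\kc',\kc'_1,\ldots,\kc'_n)$ is a $\C[[t]]$-point $\tau$ of a product of
Hilbert schemes. Let $T$ be an affine neighborhood of $\tau(0)$ in the reduced
closure of the image of $\tau$. It is an integral variety, and the inclusions
$\kc'_i\subset\kc'$ extend to the universal families over $T$. The properties of
the generic fiber found in step 2 are constructible. They hold therefore
wherever some nonzero function $f\in\ko(T)$ does not vanish. We have
$\tau^*f\neq 0$.

Let $r$ be greater than $m$ and than the order of $\tau^*f$. By Artin's
approximation theorem \cite{ar}, there exist an \'etale neighborhood $(S,P)$ of
the origin in $\spec(\C[t])$ and a morphism $S\to T$ congruent to $\tau$ modulo
$t^r$. The pull-back of $f$ to $S$ is not zero near $P$. After shrinking $S$,
the pull-back of the universal family is thus a maximal reducible deformation of
$Y$; its total space is reduced because it is flat with reduced general fiber.
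It agrees with $\kc'$ modulo $t^r$, and so do its components. Hence it induces
$\kd$.
\end{proof}

\begin{subsub}\label{crit}{\bf Corollary: } The following are equivalent.
\begin{enumerate}
\item[(i)] $Y$ has a maximal reducible deformation.
\item[(ii)] $Y$ has a local reducible deformation.
\item[(iii)] There is a formal surface $\kx$ over $\C[[t]]$ such that $Y=nC$ in
the closed fiber, and $C$ has $n$ distinct liftings to $\kx$.
\end{enumerate}
\end{subsub}

\begin{proof} (i) and (ii) are equivalent by \ref{induced} and theorem
\ref{thA}, and step 1 above shows that (ii) implies (iii). If (iii) holds, we
truncate the $n$ liftings as in \ref{induced}. By lemma \ref{fiber} the union of
these truncations is a local reducible deformation of $Y$.
\end{proof}

Note that no transversality is required in (iii).
\end{sub}

\section{Construction of maximal reducible deformations}\label{exist}

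We fix a formal surface $X$ over $\C$ in which $Y=nC$, and we keep the notations
of \ref{hilb}.

\sepsub

\Ssect{A necessary condition}{necessary}

\begin{subsub}\label{nec}{\bf Proposition: } If $Y$ has a maximal reducible
deformation, then $H(Y)$ contains a smoothable subscheme of length $n$. In
particular $\mu(Y)\geq n$.
\end{subsub}

\begin{proof} Let $R$ be the completed local ring at $C$ of the relative Hilbert
scheme of $\kc/S$. Then $H(Y)=\spec(R/tR)$. The components of $\kc$ give $n$
distinct morphisms of $\C[[t]]$-algebras $R\to\C[[t]]$. The image $A$ of
$R\to\C[[t]]^n$ is finite and free, and $A[1/t]=\C((t))^n$ because the morphisms
are distinct. Finally $A/tA$ is a quotient of $R/tR$.
\end{proof}
\end{sub}

\sepsub

\Ssect{The case $d\geq g-1$}{large}

\begin{subsub}\label{arcs}{\bf Lemma: } Suppose that there exist distinct
$s^{(1)},\ldots,s^{(n)}\in(t\,\C[[t]])^e$ such that
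$\kappa(s^{(1)})=\cdots=\kappa(s^{(n)})$. Then $Y$ has a maximal reducible
deformation.
\end{subsub}

\begin{proof} The common value is an element $b=(b_\alpha)$ of $K''\ot
t\,\C[[t]]$. Let each $\varphi_\alpha$ be followed by
$(x,y)\mapsto(x,y-b_\alpha)$. This defines a formal surface over $\C[[t]]$ with
closed fiber $X$, for which $\Phi$ is replaced with $\Phi-b$. So the
${\bf a}(s^{(i)})$ are liftings of $C$. They are distinct, since their
components in $V$ are. We conclude by corollary \ref{crit}.
\end{proof}

\begin{subsub}\label{deg}{\bf Proposition: } If $d\geq g$, or if $d=g-1$ and
$\mu(Y)\geq n$, then $Y$ has a maximal reducible deformation.
\end{subsub}

\begin{proof} Suppose first that $\C[[s]]/(\kappa)$ has positive Krull
dimension. This is always so if $d\geq g$, because then $h<e$. By normalizing an
integral quotient of dimension one we find a nonzero $s(t)\in(t\,\C[[t]])^e$
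with $\kappa(s(t))=0$. Lemma \ref{arcs} applies to $s(t),s(2t),\ldots,s(nt)$.

Otherwise $h=e$, and the components of $\kappa$ form a system of parameters. The
morphism $\C[[b_1,\ldots,b_e]]\to\C[[s]]$ defined by $\kappa$ is then finite and
free, and its rank is at least $n$ by \eqref{eq5}. It is an extension of domains
of characteristic 0, so its discriminant is not zero. Choose
$b(t)\in(t\,\C[[t]])^e$ on which the discriminant does not vanish. Then
$A=\C[[s,t]]/(\kappa(s)-b(t))$ is finite and free over $\C[[t]]$, and $A[1/t]$
is \'etale. After replacing $b(t)$ with $b(t^r)$ for a suitable $r$, $A[1/t]$ is
a product of copies of $\C((t))$. The projections map $A$ to $\C[[t]]$. They
give at least $n$ distinct solutions of $\kappa(s)=b(t)$, and lemma \ref{arcs}
applies again.
\end{proof}
\end{sub}

\sepsub

\Ssect{Construction from a smoothable subscheme}{fromZ}

Let $Z=\spec(B)$ be a closed subscheme of $H(Y)$. The surjection $\C[[s]]\to B$
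gives inclusions
\[E_k(Z) \ = \ (\gm_B^k/\gm_B^{k+1})^* \ \subset \ (S^kV^*)^* \ = \ S^kV \ .\]
The last identification is normalized in such a way that the value of $f\in
S^kV$ on $\sigma^k=(\sum s_i\sigma_i)^k$ is the function $f$.

\begin{subsub}\label{suff}{\bf Proposition: } Suppose that $H(Y)$ contains a
smoothable subscheme $Z$ of length $n$ such that $\gamma_k$ is injective on
$E_k(Z)\ot\Omega$ for $1\leq k<n$. Then $Y$ has a maximal reducible deformation.
\end{subsub}

\begin{proof} The hypothesis on $\gamma_k$ holds trivially for $k=0$. Write
$B=A/tA$ as in \ref{smoothable}. The inclusion $Z\subset H(X)$ corresponds to a
solution $\bar a\in K^0\ot\gm_B$ of $\Phi(\bar a)=0$. We will find automorphisms
$\varphi_\alpha$ {\em defined over $\C[[t]]$}, equal to those of $X$ modulo $t$,
and an element $a\in K^0\hot\gm_A$ lifting $\bar a$, such that $\Phi(a)=0$.

For $m\geq 1$ and $0\leq k\leq n$ let $J_{m,k}=t^m\gm_A^k+t^{m+1}A$. We have
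$J_{m,n}=J_{m+1,0}$. For $k<n$ we have $\gm_AJ_{m,k}\subset J_{m,k+1}$ and,
since $A$ is flat,
\[J_{m,k}/J_{m,k+1} \ \simeq \ \gm_B^k/\gm_B^{k+1} \ = \ E_k(Z)^* \ .\]
We start with the automorphisms of $X$ and with any lift $a$ of $\bar a$. Then
$\Phi(a)\equiv 0$ modulo $J_{1,0}=tA$.

Suppose that $\Phi(a)\equiv 0$ modulo $J_{m,k}$, with $k<n$. Let
$f_1,\ldots,f_r$ be a basis of $E_k(Z)$. The class of $\Phi(a)$ modulo
$J_{m,k+1}$ is then an element $(\epsilon_1,\ldots,\epsilon_r)$ of $(K^1)^r$.
Given $u,v\in K^1$, let each $\varphi_\alpha$ be followed by
\[(x,y)\longmapsto\big(x+kt^mu_\alpha y^{k-1},\ y+t^mv_\alpha y^k\big)\]
(for $k=0$ the first coordinate is $x$). We have $\varphi_\alpha\cdot
a_\alpha\equiv a_0$ modulo $t$. So by \eqref{eq3} this adds
$t^m\big(va_0^k-u(a_0^k)'\big)$ to $\Phi(a)$, modulo $t^{m+1}$. As $\bar
a_0\equiv\sigma$ modulo $\gm_B^2$, it adds $vf_j-uf'_j$ to $\epsilon_j$. By
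lemma \ref{dual} we can choose $u$ and $v$ so that all the $\epsilon_j$ become
coboundaries. By \eqref{eq4} they are then removed by adding to $a$ an element
of $K^0\ot J_{m,k}$. We have now $\Phi(a)\equiv 0$ modulo $J_{m,k+1}$.

The corrections made at stage $(m,k)$ are trivial modulo $t^m$. So the process
converges, and the limit has the required properties.

Let $\kx$ be the formal surface over $\C[[t]]$ defined by the new
$\varphi_\alpha$. The $n$ morphisms of $\C[[t]]$-algebras $A\to\C[[t]]$ send $a$
to liftings of $C$ to $\kx$. The coordinates of the component of $a$ in
$V\ot\gm_A$ generate the algebra $B$, hence also the $\C[[t]]$-algebra $A$, by
Nakayama's lemma. So these $n$ liftings are distinct, and corollary \ref{crit}
applies.
\end{proof}

Putting these results together we obtain the main theorem.

\begin{subsub}\label{thB}{\bf Theorem: } Let $Y$ be a primitive multiple curve
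of multiplicity $n$ on a curve $C$ of genus $g$, with associated line bundle
$L$. Let $d=\deg(L^*)$ and $e=h^0(L^*)$.

{\em (i)} If $d\geq g$, then $Y$ has a maximal reducible deformation.

{\em (ii)} In each of the following cases, $Y$ has a maximal reducible
deformation if and only if $\mu(Y)\geq n$:
\begin{enumerate}
\item[(a)] $d=g-1$;
\item[(b)] $e\leq 1$;
\item[(c)] $n\leq 3$;
\item[(d)] $e=2$ and $n\leq 5$;
\item[(e)] $e=2$ and $h^0(\omega_C\ot L\ot M^{-2})=0$, where $M\subset L^*$ is
the subsheaf generated by the global sections.
\end{enumerate}

{\em (iii)} If $n=2$, then $Y$ has a maximal reducible deformation if and only
if $e>0$.
\end{subsub}

\begin{proof} The condition $\mu(Y)\geq n$ is necessary by proposition
\ref{nec}, and proposition \ref{deg} gives (i) and (a).

In the other cases of (ii), suppose that $\mu(Y)\geq n$, and let $Z\subset H(Y)$
be any subscheme of length $n$. Its tangent space $V'\subset V$ has dimension at
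most 2. So $Z$ is smoothable, and $E_k(Z)\subset S^kV'$. In the cases (b), (c)
and (d), either $\dim(V')=1$, or $\dim(V')=2$ and $n\leq 5$. Hence $\dim
E_k(Z)\leq 2$ for all $k$, and the hypothesis of proposition \ref{suff} holds by
lemma \ref{pencil}, 1-. In case (e) all the $\gamma_k$ are injective, by the two
parts of the same lemma.

Finally (iii) follows from (c), since the tangent space of $H(Y)$ is $V$.
\end{proof}

\begin{subsub}\label{remarks}{\bf Remarks: }\rm {\bf 1 -- } Since $\mu(Y)\geq
e+1$, every triple curve with $e\geq 2$ has a maximal reducible deformation.

{\bf 2 -- } If $e=1$, the condition $\mu(Y)\geq n$ means that there exist a
smooth deformation $Y'$ of $C$ over $\C[s]/(s^n)$ and a morphism $Y'\to Y$,
equal to the identity on $C$, such that the induced map $L\to\ko_C$ of conormal
bundles is not zero. For $d=0$ such a morphism is an isomorphism, and we recover
the criterion of \cite{dr7}.

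{\bf 3 -- } If $g\leq 3$ and $d\leq g-2$, then $e\leq 1$. So the theorem covers
every $Y$ with $g\leq 3$.

{\bf 4 -- } On a general curve of genus $g$ the Petri map $\beta_1$ of every
line bundle is injective \cite{gi}. If $e=2$ its kernel is $H^0(\omega_C\ot L\ot
M^{-1})$, so (e) holds. If $e\geq 3$ and $d\leq g-2$, injectivity gives $g\geq
eh\geq 12$. So the theorem covers every $Y$ on a general curve of genus $g\leq
11$.
\end{subsub}
\end{sub}

\sepsub

\Ssect{Curves with a given associated line bundle}{given}

\begin{subsub}\label{two_e}{\bf Proposition: } Let $(C,L)$ be such that $d\leq
g-1$.

{\bf 1 -- } If $n>2^e$, some primitive multiple curve of multiplicity $n$
associated to $(C,L)$ has no maximal reducible deformation.

{\bf 2 -- } If $d=g-1$ and $n\leq 2^e$, all these curves have one.
\end{subsub}

\begin{proof} If $e=0$ then $\mu(Y)=1$ for all $Y$, so we suppose that $e\geq
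1$. Let $(\nu_\alpha)$ be transition functions of $N$ on an adapted cover, and
let $E\subset K^1$ be a finite dimensional space of cocycles which maps onto
$H^1(L)$. For $v\in E$ let $\varphi_\alpha$ be $(x,y)\mapsto(x,\nu_\alpha y)$
followed by $(x,y)\mapsto(x,y+v_\alpha y^2)$. For $v=0$ we have $\Phi=\delta$
and $\kappa=0$. So by lemma \ref{change} the quadratic part of $\kappa$ is
$[v\sigma^2]$.

For every nonzero $f\in V$ the map $H^1(L)\to H^1(N)$ induced by $f^2$ is
surjective. Hence the set of $(v,\C f)\in E\times\P(V)$ such that $[vf^2]=0$ has
dimension $\dim(E)+e-1-h<\dim(E)$. For general $v$ the quadratic parts of the
components of $\kappa$ have therefore no common zero in $\P(V)$. Then $(\kappa)$
contains $e$ series whose initial forms are a regular sequence of quadrics. So
$\mu(Y)\leq 2^e$, and 1- follows from proposition \ref{nec}.

If $d=g-1$, then for every $X$ the ideal $(\kappa)$ is generated by $e$ elements
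of $\gm^2$. Its colength is infinite or equal to its multiplicity, which is at
least the multiplicity $2^e$ of $\gm^2$. So 2- follows from \eqref{eq5} and
theorem \ref{thB}.
\end{proof}

Thus $d\geq g$ is necessary and sufficient for all the primitive multiple curves
associated to $(C,L)$ to have a maximal reducible deformation.
\end{sub}

\section{Curves without maximal reducible deformations}\label{nonexist}

\Ssect{Counting parameters}{count}

We fix $(C,L)$ with $g\geq 2$ and $d>0$, and transition functions $(\nu_\alpha)$
of $N$ on an adapted cover.

\begin{subsub}\label{family} A family of primitive multiple curves -- \rm (cf.
\cite{dr1}). By means of the trivializations on $U_0$, we view $K^1$ as the
space of 1-cocycles of $T_C\ot L^j$ or of $L^j$. For each of these bundles we
choose a complement of the coboundaries, and we identify it with $H^1$. Let
\[\Theta \ = \ \bigoplus_{j=1}^{n-1}H^1(T_C\ot L^j)\ \oplus\
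\bigoplus_{j=1}^{n-2}H^1(L^j) \ .\]
All these bundles have negative degree, so the Riemann-Roch theorem gives
\begin{equation}\label{eq7}
\dim(\Theta) \ = \ (4n-5)(g-1)+(n-1)^2d \ .
\end{equation}
For $\theta\in\Theta$ we write $\theta_j=(u_j,v_j)$ for its part of index $j$,
with $v_{n-1}=0$. Let $\varphi^\theta_\alpha$ be $(x,y)\mapsto(x,\nu_\alpha y)$
followed by
\[(x,y)\longmapsto\Big(x+\sum_ju_{j,\alpha}y^j,\
y+\sum_jv_{j,\alpha}y^{j+1}\Big) \ .\]
These automorphisms define a formal surface $X_\theta$. The curves
$Y_\theta=nC\subset X_\theta$ form a flat proper family over the affine space
$\Theta$.

Let $\kappa^\theta$ be the series of \ref{kur} for $X_\theta$, computed with
fixed complements $K'$ and $K''$. By their recursive construction its
coefficients are polynomial functions of $\theta$, and they vanish at
$\theta=0$. From \eqref{eq1} we get
\begin{align}
\kappa^\theta&\equiv[v_1\sigma^2-u_1\sigma\sigma'] \pmod{\gm^3},\label{eq8}\\
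\kappa^\theta&\equiv 0\pmod{\gm^{k+1}}\qquad\text{if }\theta_j=0
\text{ for all }j<k.\label{eq9}
\end{align}
\end{subsub}

\begin{subsub}\label{rigid}{\bf Lemma: } If an isomorphism $\chi:Y_\theta\to
Y_{\theta'}$ induces the identity on $C$ and on $L$, then $\theta=\theta'$ and
$\chi$ is the identity.
\end{subsub}

\begin{proof} On the charts, $\chi$ is given by automorphisms $\chi_0$,
$\chi_\alpha$ modulo $y^n$ such that
$\chi_0\varphi_\alpha^\theta=\varphi_\alpha^{\theta'}\chi_\alpha$. Let $G_j$ be
the sheaf of groups of automorphisms $(x+u,y+v)$ modulo $y^n$ with $u\in(y^j)$
and $v\in(y^{j+1})$, glued by means of the $\nu_\alpha$. The quotient
$G_j/G_{j+1}$ is central in $G_1/G_{j+1}$. It is $(T_C\ot L^j)\oplus L^j$ for
$j<n-1$, and $T_C\ot L^{n-1}$ for $j=n-1$.

Suppose that $\chi_0$ and the $\chi_\alpha$ are sections of $G_j$, and that
$\theta_i=\theta'_i$ for $i<j$. This holds for $j=1$. The above equations modulo
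$G_{j+1}$ say that $\theta_j-\theta'_j$ is the coboundary of the class of
$\chi$. By the choice of the complements we have $\theta_j=\theta'_j$. The class
of $\chi$ is then a global section of $G_j/G_{j+1}$, so it vanishes. The lemma
follows by induction on $j$.
\end{proof}

\begin{subsub}\label{codim}{\bf Proposition: } Let $\Theta'\subset\Theta$ be a
nonempty closed subset, of codimension $c$, such that $Y_\theta$ has a maximal
reducible deformation for every $\theta\in\Theta'$. Then
\[c \ \geq \ (n-5)(g-1)-(n-1)d-1 \ .\]
If $C$ is a very general hyperelliptic curve, then \ $c\geq(n-3)(g-1)-(n-1)d$.
\end{subsub}

\begin{proof} The stack $\mathfrak C$ of all proper curves is algebraic and
locally of finite type over $\C$ \cite{st}. It is a countable union of open
substacks of finite type, since every curve occurs in one of countably many
Hilbert schemes. Consider the nodal curves with $n$ smooth components of genus
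$g$, any two of which meet in $d$ points. They form an irreducible stratum
$\mathfrak N$ of the open substack of stable curves, of dimension
\[D \ = \ n\big(3g-3+(n-1)d\big) \ .\]
The closure $\overline{\mathfrak N}$ of $\mathfrak N$ in $\mathfrak C$ has
dimension $D$, and contains the image of $\Theta'$.

The fiber of $\Theta\to\mathfrak C$ over a curve $Y$ parametrizes the pairs
formed by a point $\theta$ and an isomorphism $Y_\theta\simeq Y$. By lemma
\ref{rigid} such a pair is determined by the induced isomorphisms of the reduced
curves and of their conormal bundles. The automorphism group of $(C,L)$ has
dimension 1, so the fiber has dimension at most 1. Hence $\dim(\Theta')\leq
D+1$. With \eqref{eq7} this is the first inequality.

For the second one, we cut $\overline{\mathfrak N}$ into countably many integral
locally closed substacks of finite type, over each of which the reduced fibers
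form a flat family. This is possible by generic flatness and, in characteristic
0, generic reducedness of the fibers. After refining, we may suppose that on
each stratum the reduced fibers are all smooth hyperelliptic of genus $g$, or
that none of them is. Each stratum of the first kind maps to the moduli space of
hyperelliptic curves, which is irreducible of dimension $2g-1$. If $C$ is very
general, the fibers of all these maps over $C$ have dimension at most $D-2g+1$.
Their inverse images form a countable cover of $\Theta'$. Hence
$\dim(\Theta')\leq D-2g+2$, and we conclude by \eqref{eq7}.
\end{proof}

\begin{subsub}\label{thC}{\bf Theorem: } In each of the following cases there is
a primitive multiple curve $Y$ of multiplicity $n$, associated to $(C,L)$, which
has no maximal reducible deformation, although $H(Y)$ contains a smoothable
subscheme of length $n$.

{\em (i)} Either $e\geq 3$ and $n\geq 4$, or $e=2$ and $n\geq 6$; \ $C$ is a
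very general hyperelliptic curve of genus $g>n-3+2(n-1)(e-1)$; and $L^*$ is the
$(e-1)$-th power of the hyperelliptic line bundle.

{\em (ii)} $(C,L)$ is any pair with $d\leq g-2$ and $e\geq 3$, and $n$ is
sufficiently large.
\end{subsub}

\begin{proof} It is enough to find a monomial ideal $I\subset\C[[s]]$ of
colength $n$, and a closed subset $\Theta'\subset\Theta$ containing 0, such that
$(\kappa^\theta)\subset I$ for all $\theta\in\Theta'$ and such that the
codimension of $\Theta'$ violates proposition \ref{codim}. Indeed $I$ defines a
smoothable subscheme of $H(Y_\theta)$, by \ref{smoothable} and \ref{kur}.

In case (i) we have $h^0(L^*)=e$, $d=2e-2$ and $h=g-e+1<g$. The hypothesis on
$g$ is equivalent to
\[(n-4)g \ < \ (n-3)(g-1)-(n-1)d \ .\]
So it suffices to define $\Theta'$ by at most $(n-4)g$ equations.

If $e\geq 3$, let the monomials not in $I$ be
$1,s_2,s_3,s_1,s_1^2,\ldots,s_1^{n-3}$. The inclusion $(\kappa^\theta)\subset I$
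means that the coefficients of $s_1^k$ vanish for $2\leq k\leq n-3$. These are
$(n-4)h$ equations.

If $e=2$, let the monomials not in $I$ be those of degree at most 2, and the
$s_1^k$ with $3\leq k\leq n-4$. The latter give $(n-6)h$ equations. By
\eqref{eq8} and lemma \ref{dual}, the quadratic part of $\kappa^\theta$ lies in
the annihilator of $\ker(\gamma_2)$. By lemma \ref{pencil} this kernel has
dimension $h^0(\omega_C\ot L^3)=g-3$. So the vanishing of the quadratic part is
expressed by $3(g-1)-(g-3)=2g$ equations, and the total is at most $(n-4)g$.

In case (ii), let $k$ be the smallest integer such that $\binom{k+3}{3}\geq n$.
Since $e\geq 3$ there is a monomial ideal $I\supset\gm^{k+1}$ of colength $n$.
Let $\Theta'$ be defined by $\theta_j=0$ for $j<k$. By \eqref{eq9} we have
$(\kappa^\theta)\subset I$ on $\Theta'$. The codimension of $\Theta'$ is at most
\[\sum_{j=1}^{k-1}(4g-4+2jd) \ = \ O(n^{2/3}) \ .\]
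The first bound of proposition \ref{codim} is $(g-1-d)n+O(1)$, which is greater
for large $n$.
\end{proof}

\begin{subsub}\label{exa}{\bf Example: }\rm Let $C$ be a very general
hyperelliptic curve of genus $g\geq 14$, and let $L^*$ be the square of the
hyperelliptic line bundle. Every double or triple curve associated to $(C,L)$
has a maximal reducible deformation. Every quadruple curve has $\mu(Y)\geq 4$,
but some of them have no maximal reducible deformation.
\end{subsub}
\end{sub}

\sepsub

\Ssect{Realization of finite schemes}{real}

\begin{subsub}\label{pair}{\bf Lemma: } For all positive integers $e$, $h$, $n$
there is a pair $(C,L)$ with $h^0(L^*)=e$ and $h^1(L^*)=h$, such that $\beta_k$
is injective for $k\leq n$.
\end{subsub}

\begin{proof} We first choose a smooth curve $C'$ and a line bundle $N'$ on it,
with $h^0(N')=e$ and $S^kH^0(N')=H^0({N'}^k)$ for $k\leq n$. If $e\leq 2$ we
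take $\ko(e-1)$ on $\P_1$. If $e\geq 3$ we take $\ko(1)$ on a smooth complete
intersection of $e-2$ hypersurfaces of degree $n+1$ in $\P_{e-1}$.

Let $\rho:C\to C'$ be a smooth cyclic cover of degree $h+1$ with
$\rho_*\ko_C=\bigoplus_{j=0}^hQ^{-j}$, where $Q$ is very ample and
$\deg(Q)>\deg(N')+1$. Let $P\in C'$ be outside the branch locus, and let
$\rho^{-1}(P)=\{P_0,\ldots,P_h\}$. Put $F=P_1+\cdots+P_h$ and $N_0=\rho^*N'$.
All the sections of $\rho^*(N'(P))$ come from $C'$, so those without a pole at
$P_0$ have no pole at all. Hence $H^0(N_0(F))=H^0(N')$.

Let $G$ be a general effective divisor of degree $h^1(N_0(F))$, and let
$N=N_0(G)$, $L=N^*$. Then $h^1(N(F))=0$, and $h^0(N(F))=e$ by the Riemann-Roch
theorem. It follows that $V=H^0(N')$ and $h^1(N)=h$. Since $H^0(\omega_C\ot
L(-F))=0$, the evaluation of $\Omega$ at $P_1,\ldots,P_h$ is bijective.

A basis of $\Omega$ is therefore linearly independent over $\C(C')$. Indeed, in
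a nontrivial relation we could take the coefficients regular at $P$ and not all
zero there, and evaluation at $P_1,\ldots,P_h$ would give a contradiction. As
$S^kV=H^0(C',{N'}^k)$ for $k\leq n$, the map $\beta_k$ is injective.
\end{proof}

\begin{subsub}\label{thD}{\bf Theorem: } Let $n\geq 2$, and let $(C,L)$ be such
that $\beta_k$ is injective for $k\leq n$.

{\em (i)} A primitive multiple curve $Y$ of multiplicity $n$ associated to
$(C,L)$ has a maximal reducible deformation if and only if $H(Y)$ contains a
smoothable subscheme of length $n$.

{\em (ii)} Let $I\subset\gm^2$ be an ideal of colength $n$ of
$\C[[s_1,\ldots,s_e]]$, generated by $h$ elements, and $Z=\spec(\C[[s]]/I)$.
Then $H(Y)\simeq Z$ for one of these curves $Y$. It has a maximal reducible
deformation if and only if $Z$ is smoothable.
\end{subsub}

\begin{proof} Since $\ker(\gamma_k)\subset\ker(\beta_k)$, (i) follows from
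propositions \ref{nec} and \ref{suff}.

For (ii), we view $h$ generators of $I$ as an element $f$ of $H^1(N)\ot\gm^2$.
By lemma \ref{dual}, the map $v\mapsto[v\sigma^k]$ from $K^1$ to
$H^1(N)\ot\gm^k/\gm^{k+1}$ is surjective for $k\leq n$. We start from any formal
surface with normal bundle $N$ and apply lemma \ref{change} successively for
$k=2,\ldots,n$. This gives a surface $X$ with $\kappa\equiv f$ modulo
$\gm^{n+1}$. We have $\gm^{n+1}\subset\gm I$, so $(\kappa)=I$ by Nakayama's
lemma. Thus $H(X)=Z$. Since $Z$ has length $n$, \ref{kur} gives $H(Y)=Z$ for
$Y=nC\subset X$. The last assertion follows from (i).
\end{proof}

By lemma \ref{pair}, assertion (ii) applies to every local scheme of length
$n\geq 2$, for a suitable pair $(C,L)$.
\end{sub}

\end{document}
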